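\documentclass[11pt,oneside]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}

\begin{document}
\title[A short proof of the weak-type (1,1) inequality along thin sets]{A short proof of the weak-type (1,1) inequality for discrete maximal functions along thin arithmetic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Daskalakis's weak-type $(1,1)$ inequality for the maximal function along the thin sets $\{n:\{\pm\varphi(n)\}<\psi(n)\}$. The proof also enlarges the range of the growth exponent from $1<c<30/29$ to $1<c<4/3$. We majorize the kernel by a function of a real variable and estimate the autocorrelation of that function directly. The only results quoted in the proof are the Hardy--Littlewood maximal inequality and van der Corput's second derivative test. The pointwise ergodic theorem on $L^1$ follows in the same range, in particular along $\lfloor n^c\rfloor$.
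\end{abstract}
\maketitle

\section{Introduction}

\subsection{Historical background}
Rosenblatt and Wierdl \cite[Conjecture~4.1]{RW} predicted that the pointwise ergodic theorem on $L^1$ must fail along every set $A\subseteq\N$ of zero Banach density. Buczolich \cite{Bu} constructed a counterexample. Explicit counterexamples were then obtained from weak-type $(1,1)$ bounds for
\[
\mathcal M_Af(x)=\sup_{Y\in\N}\frac{1}{|A\cap[1,Y]|}\sum_{n\in A\cap[1,Y]}|f(x-n)|,\qquad x\in\Z .
\]
Urban and Zienkiewicz \cite{UZ} proved such a bound for $A=\{\lfloor n^c\rfloor:n\in\N\}$ with $1<c<1001/1000$. Mirek \cite{Mi} reached $c<30/29$ and allowed regularly varying functions in place of $n^c$, and Trojan \cite{Tr} studied sequences such as $\lfloor n\log n\rfloor$. Daskalakis \cite{Da} extended Mirek's theorem to a larger family of sets introduced by Krause, Mirek and Trojan \cite{KMT}. For pure powers, Krause and Sun \cite{KS} obtained $c<7/6$, which is recorded as the best known range in \cite{BCK}.

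The sets considered in \cite{Da} are built from the following functions.

\begin{definition}
For $c>1$, the class $\mathcal R_c$ consists of the strictly increasing convex functions $h\colon[x_0,\infty)\to[1,\infty)$, with $x_0\ge1$, of the form
\[
h(x)=x^c\exp\Big(\int_{x_0}^x\frac{\vartheta(t)}{t}\,dt\Big),
\]
where $\vartheta\in\mathcal C^2([x_0,\infty))$ is real and $\vartheta(x)$, $x\vartheta'(x)$, $x^2\vartheta''(x)$ tend to $0$ as $x\to\infty$.
\end{definition}

Take $h_1,h_2\in\mathcal R_c$ with inverses $\varphi_1,\varphi_2$, and a $\mathcal C^2$ function $\psi\colon[1,\infty)\to(0,1/2]$ with $\psi\sim\varphi_2'$, $\psi'\sim\varphi_2''$ and $\psi''\sim\varphi_2'''$ at infinity. Put
\[
B_\pm=\big\{n\in\N:\ n\ge h_1(x_0),\ \{\pm\varphi_1(n)\}<\psi(n)\big\}.
\]
In \cite{Da} the functions $h_1,h_2$ have separate exponents, but the hypothesis $\varphi_1\simeq\varphi_2$, made there and below, forces these to agree. If $h_1=h_2$ and $\psi(t)=\varphi_1(t+1)-\varphi_1(t)$ for large $t$, then $B_-$ is the set of the numbers $\lfloor h_1(m)\rfloor$, up to finitely many elements.

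\subsection{The maximal inequality and the ergodic theorem on $L^1$}
For $c<30/29$ the next two statements are Theorems~1.5 and~1.6 of \cite{Da}.

\begin{theorem}[Weak-type (1,1) inequality]\label{main}
Let $c\in(1,4/3)$ and $\varphi_1\simeq\varphi_2$. There is a constant $C$ such that
\[
|\{x\in\Z:\mathcal M_{B_\pm}f(x)>\alpha\}|\le C\alpha^{-1}\|f\|_{\ell^1(\Z)}
\]
for all $f\in\ell^1(\Z)$ and $\alpha>0$. Consequently $\mathcal M_{B_\pm}$ is bounded on $\ell^p(\Z)$ for $1<p\le\infty$.
\end{theorem}

\begin{theorem}[Pointwise ergodic theorem]\label{erg}
Let $c\in(1,4/3)$ and $\varphi_1\simeq\varphi_2$, and let $T$ be an invertible measure preserving transformation of a $\sigma$-finite measure space $(X,\mu)$. If $1\le p<\infty$ and $f\in L^p(\mu)$, then the averages
\[
A_Yf(x)=\frac{1}{|B_\pm\cap[1,Y]|}\sum_{n\in B_\pm\cap[1,Y]}f(T^nx)
\]
converge for $\mu$-almost every $x$ as $Y\to\infty$.
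\end{theorem}

The proofs in \cite{Mi,Da,KS} find an asymptotic formula for the autocorrelation of the set itself. They expand its indicator function in truncated sawtooth series, control the truncation errors, and estimate exponential sums with phases like $m_1\varphi_1(n)+m_2\varphi_1(n+k)$, whose second derivative may vanish. The smoothness of the main term is then played against the cancellation of Calder\'on--Zygmund atoms. Two observations let us omit these steps.

First, the operator is positive, so the kernel may be replaced by a majorant. On $[N,2N)$ we use $F(\varphi_1(n+\theta))$, where $F$ is a periodic tent function of mean one. This removes $\psi$ from the problem. It is also a majorant for \emph{every} $\theta\in[0,1)$, so we may integrate in $\theta$. The autocorrelation then becomes an integral, and the substitution $u=\varphi_1(t)$ reduces it to a sum along one convex curve.

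Second, we subtract the mean from the majorant, after which only the size of the autocorrelation matters. It is $O(N^{-1-\varepsilon})$ outside a window of length $O(\varphi_1(N))$. The window is handled by one inequality, \eqref{mass}, involving the distance to the set where the Hardy--Littlewood maximal function is small. No atoms or dyadic cubes are needed.

The general scheme is not new. The use of $L^2$ estimates for weak-type bounds goes back to Fefferman \cite{Fe} and Christ \cite{Ch}. Its discrete form, in which large values of $f$ are discarded using the small support of the kernel, is due to Urban and Zienkiewicz \cite{UZ}. Passing to the autocorrelation of the centered kernel is LaVictoire's idea \cite[Proposition~3.1]{La}; see also \cite{Ch2}. His criterion asks for the bound $O(N^{-1-\varepsilon})$ at every nonzero point, so it allows no window. Our distance function plays the part of a Whitney decomposition. Lemma~\ref{tent} is the classical method for counting lattice points near a curve, and the count in the middle range of Lemma~\ref{corr} is a variant of the one in \cite[Lemma~5.1]{Da}.

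\begin{remark}
Because it rests on majorization, our argument does not give the variation and jump inequalities of \cite{KS}. The multi-parameter theorem of \cite{Da}, which concerns $p>1$, is a separate result and is not treated here.
\end{remark}

Theorem~\ref{main} is proved in Sections~\ref{basic} and~\ref{weak}. Section~\ref{point} is needed only for Theorem~\ref{erg}.

\subsection{Notation}
We write $U\lesssim V$ if $U\le CV$, and $U\simeq V$ if $U\lesssim V\lesssim U$. Constants may depend on $h_1,h_2,\psi$. The relation $U\sim V$ means $U/V\to1$. We put $e(u)=e^{2\pi iu}$, and $\{u\}$ and $\|u\|$ denote the fractional part of $u$ and its distance to $\Z$. Averages over the empty set are $0$. From now on $h=h_1$, $\varphi=\varphi_1$, $\gamma=1/c\in(3/4,1)$, and $B=B_\pm$ for a fixed choice of sign.

\section{Basic properties of $\varphi$ and of the sets $B$}\label{basic}

From $xh'(x)/h(x)=c+\vartheta(x)$ we get
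\[
\frac{t\varphi'(t)}{\varphi(t)}=\frac1{c+\vartheta(\varphi(t))}=:\gamma+\omega(t).
\]
By the chain rule and the assumptions on $\vartheta$, the functions $\omega$, $t\omega'$ and $t^2\omega''$ tend to $0$. In particular $\varphi(t)=t^{\gamma+o(1)}$ and $\varphi(2t)\sim2^\gamma\varphi(t)$. The function $L=\log\varphi'$ satisfies
\begin{equation}\label{L}
L'(t)=\frac{\gamma-1+\omega(t)}{t}+\frac{\omega'(t)}{\gamma+\omega(t)}\sim-\frac{1-\gamma}{t},\qquad L''(t)\sim\frac{1-\gamma}{t^2}.
\end{equation}
The same holds for $\varphi_2$, so $\psi(t)\simeq\varphi_2(t)/t\simeq\varphi(t)/t$ for large $t$.

Let $\D$ be the set of powers of two $N\ge N_0$, where $N_0$ is a sufficiently large power of two. For $N\in\D$ put
\[
M=M_N=\varphi(N),\qquad B_N=B\cap[N,2N).
\]
Then $1\le M\le N$, and on $[N,2N]$ we have
\begin{equation}\label{sizes}
\varphi'\simeq\psi\simeq M/N,\qquad -\varphi''\simeq M/N^2,\qquad L''\simeq N^{-2}.
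\end{equation}
Moreover
\begin{equation}\label{geom}
M_N=N^{\gamma+o(1)},\qquad \sqrt2\,M_N\le M_{2N}\le 2M_N .
\end{equation}
Fix a constant $C_0$ such that $\psi$ and $\varphi'$ are at most $\delta/4$ on $[N,2N]$, where
\[
\delta=\delta_N=C_0M/N .
\]
Enlarging $N_0$, we may assume that $\delta\le1/2$.

For $0<\eta\le1/2$ consider the $1$-periodic tent function
\[
F_\eta(u)=\frac1\eta\max\Big\{0,\,1-\frac{\|u\|}{\eta}\Big\}
=1+\sum_{a\in\Z\setminus\{0\}}\Big(\frac{\sin\pi a\eta}{\pi a\eta}\Big)^2e(au).
\]
It has mean one and satisfies $0\le F_\eta\le1/\eta$.

We use van der Corput's second derivative test \cite[Theorem~2.2]{GK} in the following form. Let $J$ be an interval of length at most $Y$, where $Y\ge1$, and let $g\in\mathcal C^2(J)$ be real with $|g''|\simeq\lambda$ on $J$. Then
\begin{equation}\label{vdc}
\Big|\sum_{m\in J\cap\Z}e(g(m))\Big|\lesssim Y\lambda^{1/2}+\lambda^{-1/2}.
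\end{equation}

\begin{lemma}\label{tent}
For $J,Y,g,\lambda$ as above, $0<\eta\le1/2$ and $\xi\in\R$,
\[
\Big|\sum_{m\in J\cap\Z}\big(F_\eta(g(m))-1\big)e(m\xi)\Big|\lesssim Y\lambda^{1/2}\eta^{-3/2}+\lambda^{-1/2}\eta^{-1/2}.
\]
\end{lemma}

\begin{proof}
Insert the Fourier series and apply \eqref{vdc} to the phases $ag(m)+m\xi$. This bounds the sum by a constant times
\[
\sum_{a\ge1}\min\{1,(a\eta)^{-2}\}\big(Y(a\lambda)^{1/2}+(a\lambda)^{-1/2}\big).
\]
Splitting at $a=1/\eta$ gives the claim.
\end{proof}

Only $\xi=0$ is used for Theorem~\ref{main}.

\begin{lemma}\label{set}
Let $N\in\D$.
\begin{enumerate}
\item[(a)] If $n\in B_N$ and $\theta\in[0,1)$, then $2\delta F_\delta(\varphi(n+\theta))\ge1$.
\item[(b)] For every interval $I\subseteq[N,2N]$ we have $\int_IF_\delta(\varphi(t))\,dt\lesssim|I|+\delta^{-1}$.
\item[(c)] We have $|B_N|\simeq M$.
\end{enumerate}
\end{lemma}

\begin{proof}
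For (a), note that $\|\varphi(n+\theta)\|\le\psi(n)+\delta/4\le\delta/2$. For (b), substitute $u=\varphi(t)$. Since $\varphi'\simeq\delta$, the integral is $\lesssim\delta^{-1}\int_{\varphi(I)}F_\delta\le\delta^{-1}(\delta|I|+1)$.

Integrating (a) in $\theta$ and using (b) gives $|B_N|\le2\delta\int_N^{2N}F_\delta(\varphi(t))\,dt\lesssim M$. For the lower bound let $\eta=\frac12\min_{[N,2N]}\psi\simeq M/N$. If $N\le n<2N$ and $F_\eta(\pm\varphi(n)-\eta)\ne0$, then $\{\pm\varphi(n)\}<2\eta$, so $n\in B$. Lemma~\ref{tent} with $Y=N$ and $\lambda=M/N^2$ therefore gives
\[
|B_N|\ge\eta\sum_{N\le n<2N}F_\eta(\pm\varphi(n)-\eta)=\eta\big(N+O(N^{3/2}/M)\big)\gtrsim M,
\]
because $\gamma>1/2$ and $N_0$ is large.
\end{proof}

\section{Proof of the weak-type (1,1) inequality}\label{weak}

\subsection{The autocorrelation of the majorant}
For $N\in\D$ write $F=F_\delta$, and define, for $t\in\R$ and $k\in\Z$,
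\[
E_N(t)=\frac{F(\varphi(t))-1}{N}\,1_{[N,2N)}(t),\qquad R_N(k)=\int_\R E_N(t)E_N(t+k)\,dt .
\]
The function $R_N$ is even and vanishes for $|k|\ge N$.

\begin{lemma}\label{corr}
There are constants $k_0\ge1$ and $\varepsilon>0$ such that, for all $N\in\D$,
\[
|R_N(k)|\lesssim
\begin{cases}
M^{-1}&\text{if }|k|\le k_0,\\
N^{-1}&\text{if }k_0<|k|\le M,\\
N^{-1-\varepsilon}&\text{if }|k|>M.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $0\le k<N$ and $I=[N,2N-k)$. Multiplying out and using Lemma~\ref{set}(b), we find
\[
N^2|R_N(k)|\lesssim N+P,\qquad\text{where}\quad P=\int_IF(\varphi(t))F(\varphi(t+k))\,dt .
\]
Since $F\le1/\delta$, we always have $P\lesssim N/\delta\simeq N^2/M$. This is the first bound.

For the second, let $\Delta(t)=\varphi(t+k)-\varphi(t)$. By \eqref{sizes}, $\Delta\simeq k\delta$ and $-\Delta'\simeq k\delta/N$ on $I$. Choose $k_0$ so that $\Delta>2\delta$ whenever $k>k_0$, and suppose that $k_0<k\le M$. Where the integrand of $P$ is nonzero, there is an integer $s$ with $|\Delta(t)-s|<2\delta$, and necessarily $1\le s\lesssim k\delta$. So there are $O(k\delta)$ possible values of $s$, and each confines $t$ to an interval of length $O(N/k)$. As $\delta^{-1}\lesssim N/k$, Lemma~\ref{set}(b) and $F\le1/\delta$ give
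\[
P\lesssim k\delta\cdot\frac1\delta\cdot\frac Nk=N .
\]

Finally let $M<k<N$. On the interval $J=\varphi(I)$, which has length at most $M$, put $g(u)=\varphi(h(u)+k)$. With $t=h(u)$ we have, by \eqref{sizes},
\[
g'(u)=\frac{\varphi'(t+k)}{\varphi'(t)}\simeq1,\qquad
g''(u)=g'(u)\,\frac{L'(t+k)-L'(t)}{\varphi'(t)}\simeq\lambda:=\frac{k}{MN}.
\]
Note that $1/N\le\lambda\le1/M$. Substitute $t=h(u)$ in the definition of $R_N$, and write $u=m+v$ with $m\in\Z$ and $v\in[0,1)$. Since $F$ is periodic,
\[
N^2R_N(k)=\int_0^1\big(F(v)-1\big)\sum_{m:\,m+v\in J}\big(F(g(m+v))-1\big)h'(m+v)\,dv .
\]
On $J$ the function $h'$ is monotone and of size $N/M$. By partial summation and Lemma~\ref{tent}, the inner sum is at most a constant times
\[
\frac NM\big(M\lambda^{1/2}\delta^{-3/2}+\lambda^{-1/2}\delta^{-1/2}\big)
\lesssim\frac NM\Big(\frac{N^{3/2}}{M}+\frac{N}{M^{1/2}}\Big)\lesssim\frac{N^{5/2}}{M^2}.
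\]
As $\int_0^1|F-1|\le2$, we get $|R_N(k)|\lesssim N^{1/2}M^{-2}=N^{1/2-2\gamma+o(1)}$. Since $\gamma>3/4$, the third bound holds with any fixed $0<\varepsilon<2\gamma-3/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $0\le f\in\ell^1(\Z)$, and put
\[
K_N=\frac{1_{B_N}}{M_N},\qquad \mathcal Hf(x)=\sup_{r\in\N\cup\{0\}}\frac1{2r+1}\sum_{|y-x|\le r}f(y).
\]
The Hardy--Littlewood maximal inequality states that $|\{\mathcal Hf>\alpha\}|\lesssim\alpha^{-1}\|f\|_{\ell^1}$.

The set $B\cap[1,Y]$ is covered by $[1,N_0)$ and the blocks $B_N$ with $N\le Y$. If it is nonempty, then \eqref{geom} and Lemma~\ref{set}(c) give $\sum_{N\in\D,\,N\le Y}M_N\lesssim|B\cap[1,Y]|$. Hence
\[
\mathcal M_Bf\lesssim\mathcal Hf+\sup_{N\in\D}K_N*f .
\]
By homogeneity it is therefore enough to prove
\begin{equation}\label{goal}
\Big|\Big\{x\in\Z:\sup_{N\in\D}K_N*f(x)>12C_0\Big\}\Big|\lesssim\|f\|_{\ell^1}.
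\end{equation}

\medskip\noindent\emph{Step 1: two exceptional sets.} Let
\[
\Omega=\{\mathcal Hf>1\},\qquad\Omega'=\bigcup_{N\in\D}\big(B_N+\{f>M_N\}\big).
\]
Then $|\Omega|\lesssim\|f\|_{\ell^1}$. By Lemma~\ref{set}(c) and \eqref{geom}, also
\[
|\Omega'|\lesssim\sum_{y\in\Z}\ \sum_{N:\,M_N<f(y)}M_N\lesssim\|f\|_{\ell^1}.
\]
Let $d(y)$ be the distance from $y$ to $\Z\setminus\Omega$. The interval $[y-r,y+r]$ lies in an interval of radius $r+d(y)$ centered at a point where $\mathcal Hf\le1$. Thus
\begin{equation}\label{mass}
\sum_{|z-y|\le r}f(z)\le3\big(r+d(y)\big)\qquad(y\in\Z,\ r\ge1).
\end{equation}

\medskip\noindent\emph{Step 2: passing to the majorant.} Define
\[
f_N=f\,1_{\{f\le M_N,\ d\le2N\}},\qquad G_N(t)=\sum_{y\in\Z}f_N(y)E_N(t-y)\quad(t\in\R).
\]
Let $x\in\Z\setminus(\Omega\cup\Omega')$. For $n\in B_N$ we have $f(x-n)\le M_N$ and $d(x-n)\le n<2N$, so $f(x-n)=f_N(x-n)$. By Lemma~\ref{set}(a), for every $\theta\in[0,1)$,
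\begin{align*}
K_N*f(x)&\le\frac{2C_0}{N}\sum_{N\le n<2N}F(\varphi(n+\theta))f_N(x-n)\\
&=2C_0\Big(\frac1N\sum_{N\le n<2N}f_N(x-n)+G_N(x+\theta)\Big)\le2C_0\big(5+G_N(x+\theta)\big).
\end{align*}
The last step uses $\mathcal Hf(x)\le1$. So if $K_N*f(x)>12C_0$, then $G_N>1$ on the whole interval $[x,x+1)$. It follows that the left side of \eqref{goal} is at most
\[
|\Omega|+|\Omega'|+\sum_{N\in\D}\|G_N\|_{L^2(\R)}^2 .
\]

\medskip\noindent\emph{Step 3: the $L^2$ estimate.} Expanding the square gives
\[
\|G_N\|_{L^2(\R)}^2=\sum_{|y-z|<N}f_N(y)f_N(z)R_N(y-z).
\]
Split this sum into the three ranges of Lemma~\ref{corr}. In the first range use $2f_N(y)f_N(z)\le f_N(y)^2+f_N(z)^2$. In the other two, sum over $z$ by \eqref{mass}, with $r=M_N$ and $r=N$ respectively. Since $d\le2N$ on the support of $f_N$, we obtain
\[
\|G_N\|_{L^2(\R)}^2\lesssim\sum_{y\in\Z}f_N(y)\Big(\frac{f(y)}{M_N}+\frac{M_N+d(y)}{N}+N^{-\varepsilon}\Big).
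\]
Now sum over $N\in\D$. By the definition of $f_N$,
\[
\sum_{N\in\D}\|G_N\|_{L^2(\R)}^2\lesssim\sum_{y\in\Z}f(y)\bigg(\sum_{N:\,M_N\ge f(y)}\frac{f(y)}{M_N}+\sum_{N\ge d(y)/2}\frac{d(y)}{N}+\sum_{N}\Big(\frac{M_N}{N}+N^{-\varepsilon}\Big)\bigg).
\]
By \eqref{geom}, each inner sum is dominated by a geometric series and is $O(1)$ uniformly in $y$. This proves \eqref{goal}. The $\ell^p$ bounds follow by interpolation with the trivial bound on $\ell^\infty$. \qed

\section{Proof of the pointwise ergodic theorem}\label{point}

It remains to prove convergence on a dense class, which we do by the usual Fourier argument. Estimates of the following kind appear in \cite{KMT}. We include a proof based on Lemma~\ref{tent}. By \eqref{L} for $\varphi_2$, the function $\psi$ is eventually decreasing and $\psi''(t)=O(\varphi(t)/t^3)$.

\begin{lemma}\label{fourier}
There is $\kappa\in(0,\gamma)$ such that, for all $Y\in\N$ and $\xi\in\R$,
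\[
\Big|\sum_{n\le Y}\big(1_B(n)-\psi(n)\big)e(n\xi)\Big|\lesssim Y^{\gamma-\kappa}.
\]
\end{lemma}

\begin{proof}
It suffices to bound the sum over an interval $I\subseteq[N,2N)$ by $O(N^{\gamma-\kappa})$ for large $N\in\D$. Let $\eta=N^{-1/3}$ and $g_\tau=\pm\varphi-\tau\psi$ for $0\le\tau\le1$. Then $|g_\tau''|\simeq M/N^2$ on $I$. For these phases, and for tents of width $\eta$ or $2\eta$, the bound in Lemma~\ref{tent} is
\[
O\big((MN)^{1/2}+N^{7/6}M^{-1/2}\big)=O\big((MN)^{1/2}\big).
\]
Consider the smoothed indicator
\[
W(n)=\int_0^{\psi(n)}F_\eta(\pm\varphi(n)-s)\,ds=\psi(n)\int_0^1F_\eta(g_\tau(n))\,d\tau .
\]
It lies in $[0,1]$, and it equals $1_B(n)$ unless $\|g_0(n)\|<\eta$ or $\|g_1(n)\|<\eta$. Hence
\[
\sum_{n\in I}|1_B(n)-W(n)|\le4\eta\sum_{n\in I}\big(F_{2\eta}(g_0(n))+F_{2\eta}(g_1(n))\big)\lesssim\eta N=N^{2/3}.
\]
On the other hand, partial summation gives
\[
\Big|\sum_{n\in I}\big(W(n)-\psi(n)\big)e(n\xi)\Big|
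\le\int_0^1\Big|\sum_{n\in I}\psi(n)\big(F_\eta(g_\tau(n))-1\big)e(n\xi)\Big|\,d\tau\lesssim\frac MN(MN)^{1/2}.
\]
As $2/3<\gamma<1$, both bounds are $O(N^{\gamma-\kappa})$ for some $\kappa>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{erg}]
By Calder\'on's transference principle \cite{Ca}, Theorem~\ref{main} implies that $f\mapsto\sup_Y|A_Yf|$ is of weak type $(p,p)$ on $X$. The functions for which $A_Yf$ converges almost everywhere therefore form a closed subspace of $L^p(\mu)$, and we may assume that $f\in L^1(\mu)\cap L^\infty(\mu)$.

Put $\Psi(Y)=\sum_{n\le Y}\psi(n)\simeq\varphi(Y)$. Lemma~\ref{fourier} with $\xi=0$ gives $|B\cap[1,Y]|\sim\Psi(Y)$. Together with the spectral theorem, the lemma also gives
\[
\Big\|\frac1{\Psi(Y)}\sum_{n\le Y}\big(1_B(n)-\psi(n)\big)f\circ T^n\Big\|_{L^2(\mu)}\lesssim Y^{-\kappa/2}\|f\|_{L^2(\mu)} .
\]
Fix an integer $q>1/\kappa$. Along $Y_j=j^q$ these norms are square summable, so the functions inside them tend to $0$ almost everywhere.

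Since $\psi$ is eventually decreasing and $\Psi(Y)\to\infty$, Birkhoff's theorem and partial summation show that $\Psi(Y)^{-1}\sum_{n\le Y}\psi(n)f(T^nx)$ converges almost everywhere. Hence so does $A_{Y_j}f$. Finally, $\Psi(Y_{j+1})/\Psi(Y_j)=1+O(1/j)$, so $|B\cap[1,Y_{j+1}]|\sim|B\cap[1,Y_j]|$. As $f$ is bounded, $A_Yf-A_{Y_j}f\to0$ almost everywhere as $j\to\infty$, uniformly for $Y_j\le Y<Y_{j+1}$.
\end{proof}

\end{document}
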